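\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\O{\mathcal{O}}
\def\e{\varepsilon}
\def\ov{\overline}
\def\tD{\widetilde D}
\def\Re{\operatorname{Re}}

\title{Morse theory on the leaves and holomorphic vector fields transverse to a closed hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a holomorphic vector field near the closure of a smoothly bounded domain $D\subset\C^n$, $n\ge2$, whose complex orbits are transverse to $\partial D$. We prove that $X$ has at most one zero in $D$, and that such a zero is of Poincar\'e type. If $\partial D$ is a sphere, embedded in any way, then the zero exists and every leaf in $D$ tends to it. For $n\ge 3$ these statements were known under convexity assumptions, by work of Douady, Ito and Brunella. The proof is a Morse theory on the leaves, in which the distance to the singular point is replaced by a family of extremal functions with a logarithmic pole.
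\end{abstract}

\section*{Introduction}

In 1994 Ito published a Poincar\'e--Bendixson theorem for the complex domain, obtained with Douady \cite{Ito}. If the orbits of a holomorphic vector field are transverse to a round sphere in $\C^n$, then the field has exactly one zero inside the sphere, this zero is of Poincar\'e type, and all the orbits tend to it. This is a converse to Arnold's observation \cite{Arnold} that a zero of Poincar\'e type is surrounded by transverse spheres. Our aim is to prove these assertions for a sphere embedded in an arbitrary way, and the uniqueness and type of the zero for all closed hypersurfaces.

The proof of Douady and Ito applies the argument principle on the complex lines through the zero. Brunella \cite{Br-convex} extended the theorem to strongly convex domains, where extremal discs take the place of the lines. This is also the setting of the recent paper \cite{Abouanass}. Polydiscs are treated in \cite{BS}, and contacts with round spheres continue to be studied \cite{IS}. In dimension two there are further results \cite{Br-sphere, BSad}, and the transversely holomorphic flows on closed $3$-manifolds have been classified \cite{Br-flows, Ghys}. For $n\ge3$ there is no such classification, and a general domain has no foliation by extremal discs. To our knowledge the question was open there even for strongly pseudoconvex spheres.

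Our first result (Theorem \ref{t:zero}) makes no assumption on the geometry or the topology of the domain. Let $D\subset\C^n$, $n\ge 2$, be bounded and connected, with smooth boundary, and let $X$ be transverse to $\partial D$. Then $X$ has at most one zero in $D$. If there is one, it is of Poincar\'e type, and its Poincar\'e--Dulac coordinates extend to a local biholomorphism on all of $\ov D$. In particular the flow induced on $\partial D$ then has a closed orbit.

The second result (Theorem \ref{t:sphere}) concerns the leaves. Suppose that $\partial D$ is a homology sphere, or that $D$ is pseudoconvex and contains a zero. Then $D$ is contractible and every leaf in $D$ tends to the zero. Some hypothesis of this kind is needed (Examples \ref{ex}).

The method resembles in outline that of Lim\'on and Seade \cite{LS}, who build on \cite{Thom, GSV}. They restrict to the leaves a function whose levels are spheres around the singular point. The critical points of the restrictions form the polar variety, and the leaves which miss it are carried to the singular point by the gradient flow on the leaves. In our problem such a function is given only near $\partial D$, and an arbitrary extension to $D$ may have a large polar variety. So the task is to find a better function.

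The gradient flow on the leaves near $\partial D$ shows that the equation $Xf=h$ has only finitely many obstructions (Section \ref{s:equation}). This forces certain extremal functions to have a definite slope along every leaf (Section \ref{s:extremal}). Descending along these slopes, we push the whole domain towards the zero inside its envelope of holomorphy (Section \ref{s:descent}). The two theorems are deduced in Sections \ref{s:zero} and \ref{s:sphere}.

Several ingredients have known sources. Finiteness theorems for a non-characteristic boundary are due to Bony and Schapira \cite{BoS} and to Schapira and Schneiders \cite{SS}, and we include a proof of the case we need. Theorem \ref{t:equation}(i) is a version of Jack's lemma \cite{Jack}. The extremal functions are weighted forms of the pluricomplex Green function \cite{Klimek}, defined by holomorphic functions as in \cite{Nivoche}. The averaging in Lemma \ref{l:support} is modelled on the second order estimate of Bedford and Taylor \cite{BT}.

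\section{Definitions and first examples}\label{s:def}

Throughout, $n\ge2$ and $D\subset\C^n$ is a bounded connected open set with smooth boundary. The vector field $X=\sum X_j\,\partial/\partial z_j$ is holomorphic on a neighbourhood of $\ov D$. We write $\phi_h$, $h\in\C$, for its local flow, and $\F$ for the foliation it defines away from its zeros.

\begin{definition}
The \emph{polar set} of a smooth real function $\rho$ is the zero set of $X\rho=\sum X_j\,\partial\rho/\partial z_j$. We say that $X$ is \emph{transverse} to $\partial D$ if the polar set of a defining function of $D$ does not meet $\partial D$.
\end{definition}

The polar set consists of the zeros of $X$ and the critical points of $\rho$ on the leaves. On its complement the real field $\nu=\Re(X/X\rho)$ is tangent to $\F$ and satisfies $\nu\rho=1$. Up to a change of time, its flow is the \emph{gradient flow on the leaves} of \cite{LS}.

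\begin{definition}
A zero of $X$ is \emph{of Poincar\'e type} if $0$ is not in the convex hull of the eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$ of its linear part.
\end{definition}

We use two classical theorems, for which see \cite[Chapter 5]{Arnold-book} and \cite{Siegel}. By the theorem of Poincar\'e and Dulac, near a zero of Poincar\'e type $X$ is holomorphically conjugate to a polynomial field
\begin{equation}\label{normal}
Y=\sum_j\big(\lambda_jv_j+q_j(v_1,\dots,v_{j-1})\big)\frac{\partial}{\partial v_j},
\end{equation}
where $q_j$ contains only monomials $v^\alpha$ with $\langle\alpha,\lambda\rangle=\lambda_j$. This field is complete. By Siegel's theorem, for $\lambda$ outside a set of measure zero in $\C^n$, every germ with eigenvalues $\lambda$ is holomorphically conjugate to $\sum\lambda_jv_j\,\partial/\partial v_j$.

\begin{examples}\label{ex}
{\bf i)} Let $X$ be linear and diagonal, with $\Re\lambda_j>0$ for all $j$. For any smooth real function $\theta$ on the unit sphere, the points $\phi_{\theta(v)}(v)$, $|v|=1$, form a sphere transverse to $X$. Such a sphere need not be pseudoconvex.

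\smallskip\noindent
{\bf ii)} Write $z=(z_1,z')$ and let $X=z_1\partial/\partial z_1+i\sum_{j\ge2}z_j\partial/\partial z_j$. For $\rho=(\log|z_1|)^2+|z'|^2$ we have $X\rho=\log|z_1|+i|z'|^2$. So $X$ is transverse to the boundary of the pseudoconvex solid torus $N=\{\rho<1\}$, which contains no zero.

\smallskip\noindent
{\bf iii)} The same field is transverse to the boundary of $D=\{|z|<4\}\setminus\ov N$. This domain contains the zero of $X$, but its leaf $\{z'=0,\ e<|z_1|<4\}$ does not tend to it.

\smallskip\noindent
{\bf iv)} For $n=1$ transversality only means that $X\ne0$ on $\partial D$, and the zeros inside are arbitrary.
\end{examples}

Suppose that $X$ is transverse to $\partial D$ and has a zero in $D$, which we take as the origin. Rescaling a defining function, we obtain a smooth function $\rho$ with sublevel sets $D_t=\{\rho<t\}$ such that
\begin{equation}\label{collar}
\begin{gathered}
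\{\rho\le5\}\text{ is compact and $X$ is holomorphic near it},\\
X\rho\ne0\text{ on }\{|\rho|\le5\},\qquad X(0)=0,\qquad\rho(0)<-5,
\end{gathered}
\end{equation}
and the sets $D_t$, $|t|\le5$, are connected. We can arrange that $D=D_t$ for any prescribed $t\in(-5,5)$. These assumptions are in force in Sections \ref{s:equation}--\ref{s:descent}.

\section{Contacts with the boundary and the equation $Xf=h$}\label{s:equation}

Let $\I_m\subset\O(D_4)$ be the ideal of functions vanishing to order at least $m$ at $0$. Since $X(0)=0$, we have $X\I_m\subset\I_m$.

\begin{theorem}\label{t:equation}
{\rm i)} There is $c_0>0$, depending only on $\rho$, such that the number $c=c_0\min_{|\rho|\le5}|X\rho|$ has the following property. Let $-1\le t\le3$, and let $f$ be holomorphic near $\ov D_t$ and vanish to order at least $m\ge1$ at $0$. If $|f|$ attains its maximum over $\ov D_t$ at $x$, then
$$|Xf(x)|\ge c\,m\,|f(x)|.$$

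{\rm ii)} The codimension of $X\I_m$ in $\I_m$ is a finite number $r$, independent of $m\ge1$.
\end{theorem}

The next lemma is the main step towards (ii).

\begin{lemma}\label{l:finite}
The space $\O(D_4)/X\O(D_4)$ has finite dimension.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the complex of sheaves $X:\O\to\O$, in degrees $0$ and $1$. The space in question injects into the hypercohomology group $\mathbb H^1(D_4,\mathcal K)$.

On $\{2<\rho<4\}$ the field $X$ has no zeros, so $\mathcal K$ is a resolution of the sheaf $\O_\F$ of holomorphic first integrals. The gradient flow on the leaves identifies this set with $\partial D_3\times(2,4)$, and $\O_\F$ is locally constant along the flow lines. Hence $\O_\F$ is the pull-back of a sheaf on $\partial D_3$. By homotopy invariance \cite[\S2.7]{KS}, restriction from $\{2<\rho<4\}$ to $\{2<\rho<3\}$ is an isomorphism on the cohomology of $\O_\F$. By Mayer--Vietoris, the restriction
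$$\mathbb H^1(D_4,\mathcal K)\longrightarrow\mathbb H^1(D_3,\mathcal K)$$
is an isomorphism.

We finish with the argument of Cartan and Serre. Take a countable cover $\mathcal U$ of $D_4$ by balls. Cover $\ov D_3$ by finitely many balls $V_a$, each relatively compact in a member of $\mathcal U$. Take a countable cover $\mathcal U'$ of $D_3$ by balls, each contained in some $V_a$. The total \v Cech complexes of $\mathcal K$ for $\mathcal U$ and $\mathcal U'$ consist of Fr\'echet spaces and compute the two groups.

The restriction of cocycles $R:Z^1(\mathcal U)\to Z^1(\mathcal U')$ is compact by Montel's theorem, and
$$(R,\delta):Z^1(\mathcal U)\oplus C^0(\mathcal U')\to Z^1(\mathcal U')$$
is onto. By the theorem of L.~Schwartz, a compact perturbation of a surjection of Fr\'echet spaces has image of finite codimension. Thus the coboundary map $\delta$ has finite dimensional cokernel.
\end{proof}

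\begin{proof}[Proof of Theorem \ref{t:equation}]
(i) We may assume $f(x)\ne0$, and then $x\in\partial D_t$. The function $v=\frac1m\log|f/f(x)|$ is subharmonic and nonpositive on $D_t$. Fix a ball $\{|z|\le2\delta\}\subset D_{-5}$. By the Schwarz lemma, $v\le-\log2$ on $\{|z|\le\delta\}$. Compare $v$ with the harmonic function on $D_{-2}\setminus\{|z|\le\delta\}$ which equals $0$ on $\partial D_{-2}$ and $-\log2$ on $\{|z|=\delta\}$. We get $v\le-c_1$ on $\ov D_{-3}$, where $c_1>0$ depends only on $\rho$.

Choose $k>0$ so large that $e^{-k\rho}$ is subharmonic on $\{|\rho|\le3\}$. The function
$$v+c_1e^{-3k}\big(e^{-k\rho}-e^{-kt}\big)$$
is subharmonic on $\{-3<\rho<t\}$, is nonpositive on the boundary of this set, and vanishes at $x$. Hence $dv=\mu\,d\rho$ at $x$, with $\mu\ge c_1ke^{-6k}$. At this point $Xf=2mf\,Xv=2m\mu f\,X\rho$, which proves (i).

(ii) By (i), $X$ is injective on $\I_1$. Together with Lemma \ref{l:finite}, this shows that $X$ has finite dimensional kernel and cokernel on $\O(D_4)$. Since $\O(D_4)/\I_m$ has finite dimension, $X$ has the same index on $\I_m$ as on $\O(D_4)$. Being injective on $\I_m$, it has a cokernel of dimension independent of $m$.
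\end{proof}

\section{Extremal functions and their slope along the leaves}\label{s:extremal}

Let $\tD$ be the envelope of holomorphy of $D_4$. It is a connected Stein manifold, spread over $\C^n$ by a local biholomorphism. It contains $D_4$ as an open subset, and every holomorphic function on $D_4$ extends to it \cite[\S5.4]{Hormander}. If $D_4$ is pseudoconvex, then $\tD=D_4$. We regard $X$ and the elements of $\I_m$ as defined on $\tD$.

Let $Q\subset\tD$ be the holomorphically convex hull of $\ov D_3$, which is compact. Fix $\tau_0,\kappa>0$ such that $\phi_h$ is defined near $Q$ for $|h|\le2\tau_0$, and such that for $|h|\le\tau_0$
$$\phi_h(\ov D_3)\subset D_4,\qquad\rho\circ\phi_h\le\rho+\kappa|h|\quad\text{on }\ov D_3 .$$

Fix a smooth nondecreasing function $\chi:\R\to[0,\infty)$ which vanishes exactly on $(-\infty,0]$. A \emph{weight} is a function
$$w=A\,\chi(\rho-a),\qquad A\ge0,\quad0\le a\le1 .$$
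For $0\le s\le3$ and $f\in\I_m$ put $\|f\|_{m,s}=\max_{\ov D_s}|f|e^{-mw}$. Then
\begin{equation}\label{apriori}
\|Xf\|_{m,s}\ge c\,m\,\|f\|_{m,s}.
\end{equation}
Indeed, let $f\ne0$ and let the maximum be attained at $x$. Then $t=\rho(x)\ge0$ by the maximum principle. Since $w\le w(x)$ on $\ov D_t$, the maximum of $|f|$ over $\ov D_t$ is also attained at $x$, and Theorem \ref{t:equation}(i) applies. Notice that $c$ and $\kappa$ do not depend on the weight.

\begin{definition}
The \emph{extremal functions} of the weight $w$ are
$$u_s(z)=\sup\Big\{\tfrac1m\log|f(z)|\ :\ m\ge1,\ f\in\I_m,\ \|f\|_{m,s}\le1\Big\},\qquad z\in\tD .$$
We write $u_s^*(z)=\limsup_{z'\to z}u_s(z')$, where $z'=z$ is allowed. For the weight $w=0$ we write $g_s$ instead of $u_s$.
\end{definition}

The function $u_s$ is lower semicontinuous and $u_s^*$ is upper semicontinuous. By the Schwarz lemma $u_s\le\log|z|+\mathrm{const}$ near $0$. For $z\ne0$ there is $f_1\in\I_1$ with $f_1(z)\neq0$, so $u_s(z)>-\infty$. If $z\notin Q$, take $f$ with $|f(z)|>\max_{\ov D_3}|f|$. The functions $f_1f^N\in\I_1$ then show that $u_s(z)=+\infty$. Thus the sets $\{u_s\le\ell\}$, $\ell\in\R$, are compact subsets of $Q$.

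The main result of this section plays the role of the absence of critical points on the leaves.

\begin{proposition}\label{p:step}
Let $w$ be a weight. For every sufficiently small $\tau>0$ the following holds. If $s\ge0$, $t=s+2\kappa\tau\le3$ and $\ell\in\R$, then there is a continuous function $h:\{u_s\le\ell\}\to\C$ such that $|h|\le\tau$ and
$$u_t\big(\phi_{h(z)}(z)\big)\le\ell-\tfrac14c\tau .$$
\end{proposition}

The proof rests on three lemmas. Let $\ov\I_m$ be the closure of $\I_m$ in the space of continuous functions on $Q$. Passing to the limit in the definition gives
\begin{equation}\label{test}
|F(z)|\le e^{m\,u_s(z)}\,\|F\|_{m,s}\qquad\text{for }F\in\ov\I_m,\ \ u_s(z)<\infty .
\end{equation}
Let $V$ be a holomorphic vector field on $\tD$ with $V(0)=0$, whose flow $e^{hV}$ is defined near $Q$ for $|h|\le2$. For $f\in\I_m$ the series $f\circ e^V=\sum V^jf/j!$ converges uniformly on $Q$, so $f\circ e^V\in\ov\I_m$. In particular $f\circ\phi_h\in\ov\I_m$ for $|h|\le\tau_0$.

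\begin{lemma}\label{l:usc}
If $0\le s<t\le3$, then $u_t^*\le u_s$.
\end{lemma}

\begin{proof}
It suffices to consider a point $z\ne0$ with $u_s(z)<\infty$. Choose $f_1\in\I_1$ with $f_1(z)\ne0$, and put $V_b=f_1\sum b_j\,\partial/\partial z_j$. The map $b\mapsto e^{V_b}(z)$ is a local biholomorphism at $b=0$. For small $b$ we have $e^{V_b}(\ov D_s)\subset\ov D_t$, and $w\circ e^{V_b}\le w+C|b|$ on $\ov D_s$. Hence $\|f\circ e^{V_b}\|_{m,s}\le e^{mC|b|}\|f\|_{m,t}$. By \eqref{test}, $u_t(e^{V_b}(z))\le u_s(z)+C|b|$.
\end{proof}

\begin{lemma}\label{l:support}
There is a constant $C_w$, depending on the weight, with the following property. Let $0<\tau\le\tau_0$, $s\ge0$, $s'=s+\kappa\tau\le3$ and $u_s(z)\le\ell$. Then there is $\xi\in\C$ such that
$$u_{s'}(\phi_h(z))\le\ell+C_w\tau^2+\Re(\xi h)\qquad\text{for }|h|\le\tau .$$
\end{lemma}

\begin{proof}
We may assume $z\ne0$. Choose $C_w$ so that
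$$w\circ\phi_h\le w+2\Re(h\,Xw)+C_w|h|^2\quad\text{on }\ov D_3,\qquad|h|\le\tau_0 .$$
Take finitely many $h_i$ with $|h_i|\le\tau$, and numbers $\theta_i>0$ with $\sum\theta_i=1$ and $\sum\theta_ih_i=0$. Take $f_i\in\I_{m_i}$ with $\|f_i\|_{m_i,s'}\le1$. Choose positive integers $N_i$, put $M=\sum N_im_i$, and let the ratios $\theta_i'=N_im_i/M$ tend to $\theta_i$.

The product $F=\prod(f_i\circ\phi_{h_i})^{N_i}$ lies in $\ov\I_M$. Since $\phi_{h_i}(\ov D_s)\subset\ov D_{s'}$, we have on $\ov D_s$
$$\tfrac1M\log|F|\le\sum\theta_i'\,w\circ\phi_{h_i}\le w+C_w\tau^2+o(1).$$
Apply \eqref{test} at $z$, pass to the limit, and take the supremum over the $f_i$. This gives
$$\sum\theta_i\,u_{s'}(\phi_{h_i}(z))\le\ell+C_w\tau^2 .$$
So the concave envelope of $h\mapsto u_{s'}(\phi_h(z))$ on the disc $|h|\le\tau$ is at most $\ell+C_w\tau^2$ at the centre. It is nowhere $-\infty$, hence it is finite everywhere. A supporting affine function at the centre gives $\xi$.
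\end{proof}

\begin{lemma}\label{l:slope}
Let $0\le t\le3$ and $\tau>0$, and suppose that $\phi_h$ is defined near $z\in\tD$ for $|h|\le\tau$. Then
$$u_t(z)+c\tau\le\max_{|h|=\tau}u_t^*(\phi_h(z)).$$
\end{lemma}

\begin{proof}
Let $\mu$ be the right hand side. We may assume that $z\ne0$ and that $\mu$ is finite. Take $f\in\I_m$ with $\|f\|_{m,t}\le1$ and $f(z)\ne0$, and take $\e>0$. There is a small closed coordinate ball $U$ around $z$ such that, for $z'\in U$ and $|h|=\tau$,
$$\tfrac1m\log|f(z')|\ge\tfrac1m\log|f(z)|-\e,\qquad u_t(\phi_h(z'))\le\mu+\e .$$
By the Bernstein--Walsh inequality there is $C_U\ge 1$ such that $\max_{\ov D_3}|P|\le C_U^k\max_U|P|$ for all polynomials $P$ of degree at most $k$.

For a large integer $N$ put
$$M=Nm,\qquad J=\lfloor c\tau M\rfloor,\qquad k=\lceil\sqrt{2rJ}\,\rceil .$$
By Theorem \ref{t:equation}(ii), $X^J\I_M$ has codimension at most $rJ$ in $\I_M$. Since $n\ge2$, the polynomials of degree at most $k$ form a space of dimension greater than $k^2/2\ge rJ$. Hence there are such a polynomial $P\ne0$ and a function $F\in\I_M$ with
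$$X^JF=Pf^N .$$
Normalize $P$ so that $\max_U|P|=1$, and let this maximum be attained at $z'$.

By \eqref{apriori}, $\|F\|_{M,t}\le(cM)^{-J}C_U^k$. Cauchy's estimate for the function $h\mapsto F(\phi_h(z'))$ gives
$$|f(z')|^N=|X^JF(z')|\le\frac{J!}{\tau^J}\,e^{M(\mu+\e)}\,\|F\|_{M,t}\le\frac{J!}{J^J}\,C_U^k\,e^{M(\mu+\e)}.$$
Take logarithms, divide by $M$ and let $N\to\infty$. We have $\log(J!/J^J)=-J+o(J)$ and $k=O(\sqrt M)$. Therefore $\frac1m\log|f(z)|-\e\le-c\tau+\mu+\e$. As $f$ and $\e$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
Let $\tau\le\tau_0$ and $C_w\tau<c/8$. By Lemmas \ref{l:usc} and \ref{l:support}, for each $z\in\{u_s\le\ell\}$ there is $\xi\in\C$ such that
\begin{equation}\label{xi}
u_t^*(\phi_h(z))<\ell+\tfrac18c\tau+\Re(\xi h)\qquad\text{for all }|h|\le\tau .
\end{equation}
This condition is open in $z$ and convex in $\xi$. By a partition of unity we can choose $\xi=\xi(z)$ continuous on $\{u_s\le\ell\}$. Put
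$$h=h(z)=-\frac\tau2\cdot\frac{\bar\xi}{\max(|\xi|,c/2)} .$$
Apply Lemma \ref{l:slope} at the point $\phi_h(z)$, with radius $\tau/2$, and use \eqref{xi}:
$$u_t(\phi_h(z))\le\ell+\tfrac18c\tau+\Big(\Re(\xi h)+\tfrac12|\xi|\tau\Big)-\tfrac12c\tau .$$
The bracket is zero if $|\xi|\ge c/2$. Otherwise it equals $\frac\tau2(|\xi|-2|\xi|^2/c)$, which is at most $c\tau/16$. In both cases the right hand side is less than $\ell-c\tau/4$.
\end{proof}

\begin{remark}
Compare with Example \ref{ex}(iv). For $n=1$ and $r>0$ the polynomial $P$ in Lemma \ref{l:slope} would need degree of order $M$, and the factor $C_U^k$ would destroy the estimate.
\end{remark}

\section{Morse theory and the descent along the leaves}\label{s:descent}

We now iterate Proposition \ref{p:step}. The result is a discrete form of the descending gradient flow on the leaves.

\begin{definition}
A \emph{slide} of a compact set $K\subset Q$ is a composition $H=H_k\circ\dots\circ H_1$ of maps $H_j(z)=\phi_{h_j(z)}(z)$. Here $h_j$ is a continuous function with $|h_j|\le\tau_0$, defined on the image of $K$ under the preceding maps, and this image is required to lie in $Q$. The \emph{total time} $T:K\to\C$ is the sum of the values of the $h_j$ along the way.
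\end{definition}

A slide fixes the zeros of $X$. It is homotopic to the inclusion $K\subset\tD$ through maps which move each point in its own leaf.

\begin{theorem}\label{t:descent}
For every neighbourhood $U$ of $0$ there is a slide $H$ of $\ov D_0$ with $H(\ov D_0)\subset U$.
\end{theorem}

Put $\eta=c/(8\kappa)$. The point of the next lemma is that $\eta$ does not depend on $b-a$.

\begin{lemma}\label{l:descent}
If $0\le a<b\le1$ and $\ell\in\R$, there is a slide of $\{g_a\le\ell\}$ into $\{g_b\le\ell-\eta\}$.
\end{lemma}

\begin{proof}
Let $u_s^A$ be the extremal functions of the weight $A\chi(\rho-a)$. This weight vanishes on $\ov D_a$, so $u_1^A\le g_a$. As $A\to\infty$, the norm $\|f\|_{m,3}$ of each $f\in\I_m$ decreases to $\max_{\ov D_a}|f|$. So $u_3^A$ increases to $g_a$.

The compact sets $\{u_3^A\le\ell-2\eta\}$ therefore decrease to $\{g_a\le\ell-2\eta\}$. By Lemma \ref{l:usc}, the latter lies in the open set $\{g_b^*<\ell-\eta\}$. Hence we can fix $A$ such that
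$$\{u_3^A\le\ell-2\eta\}\subset\{g_b\le\ell-\eta\}.$$

Now take $\tau=1/(\kappa N)$, with $N$ so large that Proposition \ref{p:step} holds for this weight and $\tau\le\tau_0$. Apply it $N$ times, starting from $s=1$. Each step raises $s$ by $2/N$ and lowers the level by $c\tau/4=2\eta/N$. We obtain a slide of $\{u_1^A\le\ell\}$, which contains $\{g_a\le\ell\}$, into $\{u_3^A\le\ell-2\eta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:descent}]
We have $\ov D_0\subset\{g_0\le0\}$. Divide $[0,1]$ into $k$ intervals and apply Lemma \ref{l:descent} to each of them in turn. This slides $\ov D_0$ into $\{g_1\le-k\eta\}$. As $k\to\infty$ these compact sets decrease to $\{0\}$, so they eventually lie in $U$.
\end{proof}

\section{The singular point}\label{s:zero}

\begin{theorem}\label{t:zero}
Let $D\subset\C^n$, $n\ge2$, be a bounded connected open set with smooth boundary. Let $X$ be a holomorphic vector field near $\ov D$ which is transverse to $\partial D$ and vanishes at $p\in D$. Then:
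\begin{enumerate}
\item The point $p$ is the only zero of $X$ in $D$.
\item It is of Poincar\'e type.
\item A local conjugacy $y$ from $X$ to its normal form \eqref{normal} extends to a neighbourhood of $\ov D$. The extension is a local biholomorphism into $\C^n$, it sends $X$ to $Y$, and $y^{-1}(0)=\{p\}$.
\end{enumerate}
\end{theorem}

We take $p=0$ and $D=D_{-1}$. The following lemma is used for both (2) and (3).

\begin{lemma}\label{l:extend}
Let $y$ be a biholomorphism from a neighbourhood $U\subset D$ of $0$ onto an open subset of $\C^n$, with $y(0)=0$. Assume that it sends $X$ to a complete holomorphic vector field $Y$, with flow $\psi_t$. Then the germ of $y$ at $0$ extends to a local biholomorphism on $D_0$, which sends $X$ to $Y$ and vanishes only at $0$. For any slide $H$ of $\ov D_0$ into $U$, with total time $T$, the extension is
\begin{equation}\label{ext}
x\longmapsto\psi_{-T(x)}\big(y(H(x))\big).
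\end{equation}
\end{lemma}

\begin{proof}
A slide exists by Theorem \ref{t:descent}. Fix $x_0\in D_0$. Let $\Phi$ be the composition of the flow maps $\phi_{h_j}$ with the times frozen at the values they take for $x_0$. It is a biholomorphism near $x_0$ and preserves $X$. For $x$ near $x_0$ we have $H(x)=\phi_{T(x)-T(x_0)}(\Phi(x))$. Hence near $x_0$ the map \eqref{ext} equals $\psi_{-T(x_0)}\circ y\circ\Phi$. This is a local biholomorphism sending $X$ to $Y$.

For $x_0=0$ we have $y\circ\Phi=\psi_{T(0)}\circ y$ near $0$, so \eqref{ext} agrees with $y$ there. Finally, \eqref{ext} vanishes only where $H(x)=0$, that is, at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:zero}]
A slide fixes the zeros of $X$, so (1) follows from Theorem \ref{t:descent}.

For (2), add to $X$ a small linear vector field, chosen so that Siegel's theorem applies to the sum $X'$ at $0$. Let $\lambda'$ be its eigenvalues. The field $X'$ satisfies \eqref{collar} with the same $\rho$, and its constant $c$ is at least half that of $X$. By Lemma \ref{l:extend} applied to $X'$, the linearizing coordinates extend to functions $y_j\in\O(D_0)$ with $X'y_j=\lambda_j'y_j$.

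For $\alpha\in\mathbb N^n\setminus\{0\}$ the monomial $y^\alpha$ vanishes to order $|\alpha|$ at $0$, and $X'y^\alpha=\langle\alpha,\lambda'\rangle y^\alpha$. Theorem \ref{t:equation}(i), with $t=-1$, gives
$$|\langle\alpha,\lambda'\rangle|\ge\tfrac12c\,|\alpha| .$$
So the convex hull of the $\lambda_j'$ is at distance at least $c/2$ from $0$. Letting $X'\to X$ proves (2).

Statement (3) now follows from the Poincar\'e--Dulac theorem and Lemma \ref{l:extend}.
\end{proof}

\begin{corollary}
Suppose that a holomorphic vector field has in $D$ a zero which is not of Poincar\'e type, or two distinct zeros. Then $\partial D$ contains a zero of the field or a point of contact with a leaf.
\end{corollary}

\begin{corollary}\label{c:closed}
Under the hypotheses of Theorem \ref{t:zero}, the real one-dimensional foliation cut out by $\F$ on $\partial D$ has a closed leaf.
\end{corollary}

\begin{proof}
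The $v_n$-axis is invariant under \eqref{normal}. Its preimage by $y$ is an invariant complex curve through $p$, closed in a neighbourhood of $\ov D$. Since $\C^n$ contains no compact curve, it meets $\partial D$. The intersection is transverse, so it is a union of circles, and these are closed leaves.
\end{proof}

\section{The leaves inside a sphere}\label{s:sphere}

The slides of Section \ref{s:descent} may leave $D$, and Example \ref{ex}(iii) shows that this cannot always be avoided. In this section a leaf means a leaf of $\F|_D$, unless we say otherwise.

\begin{theorem}\label{t:sphere}
Let $D\subset\C^n$, $n\ge2$, be a bounded connected open set with smooth boundary, and let $X$ be a holomorphic vector field near $\ov D$ which is transverse to $\partial D$. Assume one of the following:
\begin{itemize}
\item[{\rm a)}] $\partial D$ has the integral homology of a sphere;
\item[{\rm b)}] $D$ is pseudoconvex and contains a zero of $X$.
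\end{itemize}
Then $X$ has exactly one zero in $D$, and it is of Poincar\'e type. The domain $D$ is contractible. Every leaf is homeomorphic to a plane or a cylinder, and contains a real half-orbit which converges to the zero.
\end{theorem}

In case (a) it is enough to assume that $X$ is given near $\partial D$, by Hartogs' theorem.

We first reduce (b) to (a). Normalize so that $D=D_4$, and hence $\tD=D$. By Theorem \ref{t:descent} the inclusion $\ov D_0\subset D$ is null-homotopic. It is also a homotopy equivalence. So $D$ is contractible, and $\partial D$ is a homology sphere by Lefschetz duality.

Assume (a) from now on. Then $D$ is acyclic, by Alexander duality. Since $H^1(\partial D,\mathbb Z)=0$, we can write
\begin{equation}\label{log}
X\rho=e^{\sigma}\quad\text{on }\partial D
\end{equation}
with $\sigma$ smooth, for any defining function $\rho$. The fields $e^{-s\sigma}X$, $0\le s\le1$, do not vanish on $\partial D$, and the real part of the last one points outwards. As the Euler characteristic of $D$ is $1$, the Poincar\'e--Hopf theorem gives a zero of $X$ in $D$. Thus Theorem \ref{t:zero} applies. We take the zero as the origin and $D=D_{-1}$, and we use $y$, $Y$ and $\psi_t$ as in Lemma \ref{l:extend}.

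Multiplying $X$ by a constant, we may assume $\Re\lambda_j>0$ for all $j$. Let $E$ be the span of the monomials $v^\alpha$ with $\langle\alpha,\lambda\rangle\in\{\lambda_1,\dots,\lambda_n\}$. It has finite dimension, contains the coordinates, and is invariant under $Y$. So the evaluation map $j:\C^n\to E^*$ satisfies
$$j(\psi_t(v))=e^{t\Lambda}j(v)$$
for a linear map $\Lambda$ whose eigenvalues are among the $\lambda_i$. In particular $\psi_t(v)\to0$ as $t\to-\infty$, for every $v$.

For a suitable Hermitian norm, the real flow of $Y$ crosses all small spheres around $0$ outwards. Let $\B_0$ be a small open ball for this norm. Let $\B\Subset D$ be the neighbourhood of $0$ which $y$ maps biholomorphically onto $\B_0$. Each leaf $L_0$ of $Y$ is a plane or a cylinder, and the real flow shows that the inclusion $L_0\cap\B_0\subset L_0$ is a homotopy equivalence.

Let $W\subset D$ be the union of $\{0\}$ and the leaves which meet $\B$. It is open. We must prove that $C=D\setminus W$ is empty.

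\begin{lemma}\label{l:analytic}
The set $C$ is a complex analytic subset of $D$.
\end{lemma}

\begin{proof}
Let $d(v)$ be the dimension of the span $E_v$ of the vectors $\Lambda^ij(v)$, $i\ge0$. The sets $\{d\le k\}$ are algebraic. On $\Sigma_k=\{d=k\}$ the minimal polynomial of $\Lambda|_{E_v}$ is locally constant, since it varies continuously and divides that of $\Lambda$.

Let $v,v'\in\Sigma_k$ be close to a given point of $\Sigma_k$. The linear map $E_v\to E_{v'}$ sending $\Lambda^ij(v)$ to $\Lambda^ij(v')$, for $i<k$, commutes with $\Lambda$ and is close to the inclusion $E_v\subset E^*$. Therefore
\begin{equation}\label{shadow}
|j(\psi_t(v'))-j(\psi_t(v))|\le\e\,|j(\psi_t(v))|\qquad\text{for all }t\in\C,
\end{equation}
with $\e$ as small as we wish.

Fix $z_0\in D\cap y^{-1}(\Sigma_k)$, and let $z,z'\in y^{-1}(\Sigma_k)$ be close to $z_0$. Suppose that $z\in W$. There is a path $\gamma$ in the orbit of $z$, inside $D$, from $z$ to the part of $\B$ lying over $\frac12\B_0$. Its image under $y$ has the form $\psi_{t(s)}(y(z))$ and lies in the compact set $y(\ov D)$. By \eqref{shadow}, the path $\psi_{t(s)}(y(z'))$ is uniformly close to it, whatever the length of $\gamma$.

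Since $y$ is a local biholomorphism near the compact set $\ov D$, this second path lifts to a path from $z'$ which is uniformly close to $\gamma$. The lift lies in an orbit of $X$, ends in $\B$, and stays in an arbitrarily small neighbourhood of $\ov D$. The gradient flow on the leaves near $\partial D$ pushes it into $D$ without moving its ends. So $z'\in W$.

By symmetry, $C\cap y^{-1}(\Sigma_k)$ is open and closed in $D\cap y^{-1}(\Sigma_k)$. Let $Z$ be an irreducible component of the analytic set $D\cap y^{-1}\{d\le k\}$ which meets $y^{-1}(\Sigma_k)$. Then $Z\cap y^{-1}(\Sigma_k)$ is connected and dense in $Z$, so it is either contained in $C$ or disjoint from $C$. As $C$ is closed, it is the union of those $Z$, for all $k$, for which the first alternative holds. This union is locally finite.
\end{proof}

\begin{lemma}\label{l:leaf}
For every leaf $L\subset W$, the inclusion $L\cap\B\subset L$ is a homotopy equivalence.
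\end{lemma}

\begin{proof}
Let $L_0$ be the leaf of $Y$ containing $y(L)$. As $L_0\cap\B_0$ is connected, $L\cap\B=y^{-1}(L_0)\cap\B$, and $y:L\cap\B\to L_0$ is a homotopy equivalence. Open surfaces are aspherical, so it suffices to prove that $y_*:\pi_1(L)\to\pi_1(L_0)$ is injective.

Let $\widetilde L$ be the leaf of $X$ in $\tD$ which contains $L$. We claim that $\pi_1(L)\to\pi_1(\widetilde L)$ is injective. The universal cover of $\widetilde L$ is a plane. If the claim fails, a component of the preimage of $L$ in this plane is not simply connected. It then contains a Jordan curve whose interior meets the preimage of $\partial D$. By transversality, that interior contains a circle $\Gamma$ lying over $\partial D$.

The lift of $X$ has no zeros on the disc bounded by $\Gamma$, and $d\rho$ is a nonzero normal covector along $\Gamma$. Hence $X\rho$ has winding number $\pm1$ along $\Gamma$. This contradicts \eqref{log} and proves the claim.

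Now let $H$ be a slide of $\ov D_0$ into $\B$. By \eqref{ext}, $H$ maps $L$ into $L\cap\B$, and $y\circ H$ is homotopic to $y$ as a map $L\to L_0$. Also $H|_L$ is homotopic in $\widetilde L$ to the inclusion. By the claim, $H_*:\pi_1(L)\to\pi_1(L\cap\B)$ is injective. Therefore so is $(y\circ H)_*=y_*$.
\end{proof}

\begin{lemma}\label{l:contractible}
The open set $W$ is contractible.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the Banach space of continuous paths $t:[0,1]\to\C$ with $t(0)=0$. Let $\mathcal P$ be the set of pairs $(z,t)\in W\times\mathcal T$ such that the solution of $X$ starting at $z$ can be continued along $t$ inside $D$ and ends in $\B$. This set is open in $W\times\mathcal T$. So the projection $\mathcal P\to W$ is a Serre microfibration: homotopies of discs can be lifted for a short time.

The fibre over $0$ is $\mathcal T$. The fibre over any other point $z$ is the space of paths in the leaf $L$ from $z$ to $L\cap\B$, which is weakly contractible by Lemma \ref{l:leaf}. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{Weiss}. Since $W$ is a CW complex, $\mathcal P\to W$ has a section. The section is a homotopy in $W$ from the identity to a map into the ball $\B$.
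\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:sphere}]
Both $D$ and $W=D\setminus C$ are acyclic, so $H_*(D,D\setminus C)=0$. By duality, $H^*_c(C)=0$. But a nonempty analytic set of complex dimension $k$ has $H^{2k}_c\ne0$. By Lemma \ref{l:analytic}, $C$ is empty.

Thus $D=W$ is contractible and every leaf meets $\B$, where its real orbits converge to $0$ in negative time. By Lemma \ref{l:leaf}, each leaf is an orientable surface with the homotopy type of a plane or a cylinder, and so is homeomorphic to one.
\end{proof}

For round and for strongly convex spheres one knows more: the foliation between $\partial D$ and a small sphere around the zero is a product \cite{Ito, Br-convex}. Theorem \ref{t:sphere} determines each leaf up to homeomorphism, but we have not proved this product structure.

\medskip\noindent
{\bf Question.} Under the hypotheses of Theorem \ref{t:sphere}, is there a smooth function on $\ov D$, constant on $\partial D$ and with a nondegenerate minimum at the zero of $X$, whose polar set consists of that point alone?

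\begin{thebibliography}{99}

\bibitem{Abouanass} M. Abouanass, \emph{Versal deformation of transversely holomorphic flows on the boundary of strongly convex domains of $\C^n$}, arXiv:2505.06577.

\bibitem{Arnold} V. I. Arnold, \emph{Remarks on singularities of finite codimension in complex dynamical systems}, Funct. Anal. Appl. 3 (1969), 1--5.

\bibitem{Arnold-book} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.

\bibitem{BT} E. Bedford, B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem{BoS} J.-M. Bony, P. Schapira, \emph{Existence et prolongement des solutions holomorphes des \'equations aux d\'eriv\'ees partielles}, Invent. Math. 17 (1972), 95--105.

\bibitem{BS} F. Bracci, B. Sc\'ardua, \emph{Holomorphic vector fields transverse to polydiscs}, J. London Math. Soc. 75 (2007), 99--115.

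\bibitem{Br-sphere} M. Brunella, \emph{On holomorphic foliations in complex surfaces transverse to a sphere}, Bol. Soc. Brasil. Mat. 26 (1995), 117--128.

\bibitem{Br-convex} M. Brunella, \emph{Une remarque sur les champs de vecteurs holomorphes transverses au bord d'un domaine convexe}, C. R. Acad. Sci. Paris, S\'er. I.

\bibitem{Br-flows} M. Brunella, \emph{On transversely holomorphic flows I}, Invent. Math. 126 (1996), 265--279.

\bibitem{BSad} M. Brunella, P. Sad, \emph{Holomorphic foliations in certain holomorphically convex domains of $\C^2$}, Bull. Soc. Math. France 123 (1995), 535--546.

\bibitem{Ghys} \'E. Ghys, \emph{On transversely holomorphic flows II}, Invent. Math. 126 (1996), 281--286.

\bibitem{GSV} X. G\'omez-Mont, J. Seade, A. Verjovsky, \emph{On the topology of a holomorphic vector field in a neighborhood of an isolated singularity}, Funct. Anal. Appl. 27 (1993), 97--103.

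\bibitem{Hormander} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Ito} T. Ito, \emph{A Poincar\'e--Bendixson type theorem for holomorphic vector fields}, S\=urikaisekikenky\=usho K\=oky\=uroku 878 (1994), 1--9.

\bibitem{IS} T. Ito, B. Sc\'ardua, \emph{Resonant saddles, tangencies with small spheres, and the characteristic flow}, arXiv:2609.14855.

\bibitem{Jack} I. S. Jack, \emph{Functions starlike and convex of order $\alpha$}, J. London Math. Soc. 3 (1971), 469--474.

\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{Klimek} M. Klimek, \emph{Extremal plurisubharmonic functions and invariant pseudodistances}, Bull. Soc. Math. France 113 (1985), 231--240.

\bibitem{LS} B. Lim\'on, J. Seade, \emph{Morse theory and the topology of holomorphic foliations near an isolated singularity}, J. Topol. 4 (2011), 667--686.

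\bibitem{Nivoche} S. Nivoche, \emph{The pluricomplex Green function, capacitative notions, and approximation problems in $\C^n$}, Indiana Univ. Math. J. 44 (1995), 489--510.

\bibitem{SS} P. Schapira, J.-P. Schneiders, \emph{Index theorem for elliptic pairs}, Ast\'erisque 224 (1994).

\bibitem{Siegel} C. L. Siegel, \emph{\"Uber die Normalform analytischer Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung}, Nachr. Akad. Wiss. G\"ottingen (1952), 21--30.

\bibitem{Thom} R. Thom, \emph{G\'en\'eralisation de la th\'eorie de Morse aux vari\'et\'es feuillet\'ees}, Ann. Inst. Fourier 14 (1964), 173--189.

\bibitem{Weiss} M. Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. 7 (2005), 185--195.

\end{thebibliography}

\end{document}
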